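\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[The least weight of jet differentials]{The least weight of global jet differentials on projective hypersurfaces of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Diverio, a smooth hypersurface $X\subset\PP^{n+1}$ of high degree carries invariant jet differentials of order $n$, and of some large weight, that vanish on an ample divisor. We show that every weight $m\ge(n+1)^5/2$ works as soon as $\deg X\ge4(n+1)^4$, and that the exponent $5$ is optimal. More generally, for every order $k\ge n$, the least weight of a jet differential on a general hypersurface of high degree is $n^3k^2/(k-n+1)^2$, up to absolute constant factors. The existence statement also holds in the logarithmic setting.
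\end{abstract}

\maketitle

\section{Introduction}

Entire curves in a projective manifold $X$ satisfy every algebraic differential equation given by a global jet differential that vanishes on an ample divisor. This principle underlies much of the work on Kobayashi's conjecture for hypersurfaces. The equations of order $k$ and weight (or weighted degree) $m$ are sections of the Green--Griffiths bundle $\mathcal J_{k,m}T_X^*$ \cite{GG80}. Those which are invariant under reparametrization form Demailly's subbundle $E_{k,m}T^*_X$ \cite{Dem97}.

Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface of degree $d$, with $n\ge2$. Diverio proved that $X$ has no jet differentials of order $k<n$ \cite{Div08}. He also proved that $E_{k,m}T_X^*\otimes A^{-1}$ has sections for $A$ ample, $k\ge n$, and $d,m$ large \cite{Div09}. Later work has concentrated on the degree. It was made effective in \cite{DMR10}, and bounds of order $n^4$ are due to B\'erczi and Kirwan \cite{BK24} and to Cadorel \cite{Cad24}. If $k$ may be large, then $d\ge n+3$ is enough \cite{Mer15,Dem11}. These results rest on asymptotic estimates as $m\to\infty$ and do not bound the weight. Siu's construction \cite{Siu15} does give a weight, which grows like a power of $d$.

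In the other direction, the vanishing theorem of Br\"uckmann and Rackwitz \cite{BR90} forces $m\ge n(n+1)/2$. Wronskians on Fermat hypersurfaces attain this value. Further vanishing results in low weight are known for twisted $2$-jet differentials on general surfaces, where they lead to better hyperbolicity bounds \cite{DEG00,HHMX26,CHLX26}.

Here we determine the order of magnitude of the least weight, in every dimension and for every order. For $k\ge n$ put
$$
w(n,k)=\frac{n^3k^2}{(k-n+1)^2}.
$$

\begin{theorem}\label{existence}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d$, and let $\ell\ge1$. Then
$$
H^0(X,E_{k,m}T^*_X\otimes\OO_X(-\ell))\ne0
$$
in each of the following cases:
\begin{itemize}
\item[(a)] $k=n$, $d\ge4(n+1)^4$ and $m\ge\ell(n+1)^5/2$;
\item[(b)] $k\ge n$, $d\ge10^4\,w(n,k)/n$ and $m\ge10^3\,\ell\,w(n,k)$.
\end{itemize}
\end{theorem}

For $\ell=1$ these weights are optimal up to an absolute constant, even if one drops both the invariance and the twist.

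\begin{theorem}\label{vanishing}
There is an integer $d_n$ such that a general hypersurface $X\subset\PP^{n+1}$ of any degree $d\ge d_n$ satisfies
$$
H^0(X,\mathcal J_{k,m}T^*_X)=0\qquad\text{for all } k\ge n \text{ and } 1\le m\le10^{-7}\,w(n,k).
$$
\end{theorem}

Thus, on a general hypersurface of high degree, the first jet differential of order $n$ has weight comparable to $n^5$. The least weight decreases to about $n^3$ at order $2n$, and higher orders gain at most a constant factor. We have not determined the best constants, and $d_n$ is not explicit. Theorem \ref{vanishing} improves on the bound $n(n+1)/2$ only when $n$ is large.

The logarithmic theorem of \cite{Div09}, which concerns the bundles of Dethloff and Lu \cite{DL01}, becomes effective as well.

\begin{corollary}\label{log}
Let $D\subset\PP^n$ be a smooth divisor of degree $d$. In cases {\rm(a)} and {\rm(b)} above, $H^0(\PP^n,E_{k,m}T^*_{\PP^n}\langle D\rangle\otimes\OO(-\ell))\ne0$.
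\end{corollary}

For Theorem \ref{existence} we replace the holomorphic Morse inequalities by an exact computation on $\PP^n$, to which we pass by a polar map. For Theorem \ref{vanishing} we reduce modulo a prime $p$. There, $p$-th powers let us treat the partial derivatives of the equation of $X$ as independent forms. We then degenerate the resulting system into bilinear blocks. Borrowed techniques are credited where they are used.

\section{Notation and preliminary material}

Throughout, $k\ge n$, $c=k-n+1$ and $w=w(n,k)$. Note that $n^3\le w\le n^5$ and that $w$ decreases with $k$.

\subsection{Jet differentials}
In local coordinates, a section of $\mathcal J_{k,m}T^*_X$ is a polynomial of weight $m$ in the Taylor coefficients of orders $1,\dots,k$ of a germ of curve, the $j$-th coefficient having weight $j$. This definition makes sense for any smooth morphism of schemes and commutes with base change. Over $\CC$, the subbundle $E_{k,m}T_X^*$ consists of the polynomials invariant under all reparametrizations $t\mapsto t+a_2t^2+\cdots$.

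Let $\mathcal P=\bigoplus\mathcal P_m$ be the polynomial ring in variables $y_{i,j}$ of weight $j$, where $0\le i\le n$ and $1\le j\le k$. Put $y_i(t)=\sum_jy_{i,j}t^j$ and $y(t)=(y_i(t))_i$. We write $[t^l]$ for the coefficient of $t^l$.

\subsection{Schur powers on $\PP^n$}
Let $Q=T_{\PP^n}(-1)$ and
$$
V_m=\bigoplus_{l_1+2l_2+\dots+kl_k=m}S^{l_1}Q\otimes\dots\otimes S^{l_k}Q.
$$
By Pieri's rule, the multiplicity of $\Gamma^\lambda Q$ in $V_m$, for $\lambda=(\lambda_1,\dots,\lambda_n)$, is the number of semistandard tableaux of shape $\lambda$ whose entries are at most $k$ and have sum $m$. Write $[\mu]=\dim\Gamma^\mu\CC^{n+1}$ if $\mu\in\mathbb Z^{n+1}$ is non-increasing, and $[\mu]=0$ otherwise. Put $\bar\lambda=(\lambda_1,\dots,\lambda_{n-1})$. Bott's theorem \cite{Bot57} gives
\begin{equation}\label{bott}
h^0(\Gamma^\lambda Q(-j))=[\lambda,j],\qquad h^1(\Gamma^\lambda Q(-j))=[\bar\lambda,j-1,\lambda_n+1].
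\end{equation}
For $j\le\lambda_n$, Weyl's dimension formula gives
\begin{equation}\label{weyl}
[\lambda,j]=[\lambda,0]\prod_{i=1}^n\Bigl(1-\frac j{\xi_i}\Bigr),\qquad \xi_i=\lambda_i+n+1-i.
\end{equation}

\subsection{Complexes on projective space}
Let $S$ be the coordinate ring of $\PP^s$ and $\mm$ its irrelevant ideal. Let $K$ be a bounded complex of finite graded free $S$-modules in non-positive cohomological degrees. We also write $K$ for the associated complex of sheaves. Its local cohomology is
$$
H^\iota_\mm(K)=H^{\iota-s-1}\bigl(K\otimes H_\mm^{s+1}(S)\bigr).
$$
Each graded piece is computed by a complex of finite-dimensional spaces. Hence the vanishing of $H^\iota_\mm(K)_v$ is an open condition, defined over $\mathbb Z$, on the coefficients of the differential. There is an exact sequence
$$
H^0(K)_v\to\HH^0(\PP^s,K(v))\to H^1_\mm(K)_v\to0,
$$
and $H^{\iota+1}_\mm(K)_v=\HH^\iota(\PP^s,K(v))$ for $\iota\ge1$.

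For $s=n+1$ we call $K$ \emph{tame} if $H^1_\mm(K)_v=0$ for $-n-2\le v\le0$. This means that in these degrees all global sections are polynomial.

\begin{lemma}\label{diagonal}
Let $C_1,\dots,C_B$ be bounded complexes of vector bundles on $\PP^s$, and let $\iota\in\mathbb Z$. Suppose that
$$
\bigotimes_b\HH^{j_b}(\Lambda_b,C_b(-\epsilon_b))=0
$$
whenever $\sum j_b=\iota$, $\epsilon_b\in\{0,1\}$, and the $\Lambda_b$ are coordinate subspaces with $\sum\dim\Lambda_b=s$. Then $\HH^\iota(\PP^s,\bigotimes\sigma_b^*C_b)=0$ for suitable $\sigma_b\in GL_{s+1}$.
\end{lemma}

\begin{proof}
The small diagonal of $(\PP^s)^B$ is defined by the $2\times2$ minors of the matrix of coordinates $(z_{b,u})$. This ideal has the initial ideal $(z_{b,u}z_{b',u'}:b<b',\,u>u')$; see for instance \cite{CS10}. So translates of the diagonal degenerate flatly to a reduced union of products $\prod\Lambda_b$. These are indexed by sequences $0=u_0\le\dots\le u_B=s$, and $\Lambda_b$ has coordinates $z_{b,u}$ with $u_{b-1}\le u\le u_b$.

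Order the components lexicographically. Each one meets the earlier ones along the divisors $z_{b,u_b}=0$ with $b<B$ and $u_{b-1}<u_b$. The structure sheaf of the limit is therefore filtered by sheaves $\boxtimes_b\,\OO_{\Lambda_b}(-\epsilon_b)$. We conclude by K\"unneth's formula and semicontinuity.
\end{proof}

\section{Proof of Theorem \ref{existence}}

Write $\chi_1=h^0-h^1$. The value of $\chi_1$ on a filtered sheaf is at least its value on the associated graded sheaf.

\subsection{Reduction to projective space}
Let $X=\{F=0\}$, with coordinates chosen so that $X\cap\{x_{n+1}=0\}$ is smooth. By Euler's relation, the partial derivatives $F_0,\dots,F_n$ have no common zero on $X$. They define a finite map $\gamma\colon X\to\PP^n$.

\begin{proposition}\label{reduction}
Let $m_0\ge1$ be an integer and $a=4m_0+1$.
\begin{itemize}
\item[(i)] We have $\gamma_*\OO_X(-a)=\bigoplus_\nu\OO(-j_\nu)$ with $0<j_\nu<n+2+\frac a{d-1}$. The mean of the $j_\nu$ is less than $\frac{n+2}2+\frac a{d-1}$.
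\item[(ii)] If $\sum_\nu\chi_1(V_{m'}(-j_\nu))>0$ for some $m'\le m_0$, then $E_{k,m}T_X^*(-\ell)$ has a nonzero section for all $m\ge\ell m_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The ring $\CC[x]/(F)$ is free over $\CC[F_0,\dots,F_n]$, with generators in degrees $0\le v\le v_0=(n+2)(d-1)-n-1$. The $j_\nu$ are the integers among the numbers $(v+a)/(d-1)$. The ramification divisor of $\gamma$ lies in $|\OO_X(v_0)|$. By Grothendieck--Riemann--Roch, the mean is therefore $(a+v_0/2)/(d-1)$.

(ii) Let $f$ be the equation of $X$ in the affine coordinates $u_i=x_i/x_{n+1}$. For $1\le l\le k$, the expression
$$
x_{n+1}^{d-1}\,[t^l]f(u+y(t))=\sum_iF_i\,y_{i,l}+(\text{terms in the } y_{i,j} \text{ with } j<l)
$$
has forms of degree $d-1$ as coefficients. Let $\mathcal E=\bigoplus\mathcal E_m$ be the quotient of $\OO_X\otimes\mathcal P$ by these $k$ relations. Locally it is a polynomial algebra. Filtering by the degree in the $y_{i,k}$, then in the $y_{i,k-1}$, and so on, we get $\operatorname{Gr}\mathcal E_m=\gamma^*V_m$. The substitution $y_{i,j}\mapsto u_i^{(j)}/j!$ identifies $\mathcal E_m$ with $\mathcal J_{k,m}T_X^*$ on the affine chart. Since $u_i^{(j)}$ has a pole of order at most $2j$ at infinity, $\mathcal E_m\subset\mathcal J_{k,m}T^*_X(2m)$.

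By hypothesis there is $0\ne P\in H^0(\mathcal E_{m'}(-a))$ with $m'\le m_0$. Take $m'$ minimal. The Lie algebra of the reparametrization group acts on $\mathcal E$, and it is spanned by derivations that lower the weight. Hence $P$ is invariant; this is a standard observation of Demailly. Now let $m\ge\ell m_0$ and $s=\lfloor m/m_0\rfloor\ge\ell$. Then $P^sy_{0,1}^{m-sm'}$ is a nonzero section of $E_{k,m}T_X^*(2m-sa)$, and $2m-sa\le-s$.
\end{proof}

\subsection{Jets of order $n$}
Let $k=n$, $\omega=n(n+1)/2$, $T=n+2$ and $m_0=2\omega^2T\le(n+1)^5/2$. For $d\ge4(n+1)^4$ we have $a\le T(d-1)/2$, so the mean of the $j_\nu$ is less than $T$.

Put $N(m)=\dim\mathcal P_m$, a non-decreasing function of $m\in\mathbb Z$. By (\ref{bott}) and Pieri's rule, $h^1(V_m)=h^1(V_m(-1))=0$ and $h^0(V_m)=N(m)$. Deleting the first column of the tableaux gives $h^0(V_m(-1))=N(m-\omega)$. So $V_m$ has $N(m)-N(m-\omega)$ independent sections on a hyperplane. The restriction sequences then give
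$$
\chi_1(V_m(-j))\ge N(m)-j\bigl(N(m)-N(m-\omega)\bigr)\qquad(j\ge0).
$$
It is thus enough to find $0\le m\le m_0$ with $N(m-\omega)\ge(1-1/T)N(m)$. If there were none, logarithmic differentiation of $\sum N(m)\tau^m=\prod_{l\le n}(1-\tau^l)^{-n-1}$ would give
\begin{align*}
m_0N(m_0)&=(n+1)\sum_{l=1}^n\sum_{s\ge1}l\,N(m_0-sl)\le2\omega\sum_{s\ge0}N(m_0-s)\\
&\le2\omega^2\sum_{s\ge0}N(m_0-s\omega)<2\omega^2T\,N(m_0).
\end{align*}
This is absurd, and (a) is proved.

\subsection{Jets of higher order}
We have $w(n,2n)\le4w(n,k)$ for all $k$, and $E_{2n,m}\subset E_{k,m}$ for $k\ge2n$. So for (b) it suffices to treat the case $k\le2n$, $d\ge2500\,w/n$, with $m_0=\lfloor233\,w\rfloor$. Then $a\le(n-1)(d-1)$, so $1\le j_\nu\le T$, where now $T=2n$. We shall find $0<\tau<1$ such that
\begin{equation}\label{goal}
\sum_{m\le m_0}\tau^m\chi_1(V_m(-j))>0\qquad\text{for } 1\le j\le T.
\end{equation}
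Proposition \ref{reduction} then applies.

Put $o_l=\tau^{-l}-1$, and choose $\tau$ so that
$$
\sigma:=o_1+\dots+o_k=\frac{c^2}{30\,T}.
$$
Consider a random $(n+1)\times k$ matrix with independent entries, where an entry of column $l$ equals $v\in\mathbb N$ with probability $(1-\tau^l)\tau^{lv}$. Let $\mathbf m$ be the sum of the entries, those of column $l$ being counted $l$ times. Let $\lambda$ be the shape of the matrix under the Robinson--Schensted--Knuth correspondence \cite{Knu70}. With $\zeta=\prod_l(1-\tau^l)^{n+1}$, each tableau with entries at most $k$, shape $\lambda$ and sum $m$ occurs with probability $\zeta\tau^m\dim\Gamma^\lambda\CC^{n+1}$. The number of rows of $\lambda$ is the maximal length of a \emph{chain}. After reversing the order of the rows, this means a sequence of nonzero entries with strictly increasing row and column indices.

\medskip
\emph{Step 1: positive twists.} For $u\ge0$ let
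$$
H(u)=\zeta\sum_m\tau^mh^0(V_m(u))=\mathbb E\Bigl[\mathbf 1_{\lambda_{n+1}=0}\prod_i(1+u/\xi_i)\Bigr].
$$
Let $\mathbf f$ be a sum of independent Bernoulli variables of means $1-\tau^l$, $1\le l\le k$, and let $\pi_f=\Pr(\mathbf f=f)$. The Euler sequence gives, in the Grothendieck group with real coefficients,
$$
\zeta\sum_m\tau^mV_m=\prod_l\bigl(1-\tau^l\OO(-1)\bigr)=\prod_l\bigl((1-\tau^l)+\tau^l\OO_{\PP^{n-1}}\bigr).
$$
By Bott's theorem $V_m(u)$ has no higher cohomology. Hence $H(u)=\sum_{i\ge0}\pi_{c-1+i}\binom{u+i}i$.

The number $\pi_f$ is proportional to the $f$-th elementary symmetric function of the $o_l$, so $\pi_{f+1}\le\sigma\pi_f/(f+1)$. Write $\pi=\pi_{c-1}$. Since $c\le T$ and $T\ge4$, we obtain
\begin{equation}\label{step1}
\Pr(\lambda_{n+1}=0)\ge\pi,\qquad H(2T)\le\pi(1-\sigma/c)^{-2T-1}\le\pi e^{c/10},
\end{equation}
as well as $\Pr(\mathbf f\ge c)\le\pi c/(29T)$. A union bound also gives $\Pr(\mathbf f\ge c)\le\sigma^c/c!$.

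\medskip
\emph{Step 2: short last rows.} We claim that $\Pr(\lambda_n=0)\le\Pr(\mathbf f\ge c)^2$. Extend the matrix by further independent rows, and scan its columns with two counters, starting from $(p_1,p_2)=(0,1)$. At each column, read the entries in rows $p_1+1$ and $p_2+1$, and raise by one each counter whose entry is nonzero. If the counters are then equal, raise $p_2$ by one. The entries read are distinct, so the numbers of zeros seen by the two counters are independent copies of $\mathbf f$.

By induction, the scanned columns contain a chain of length $p_1$ in the first $p_1$ rows, and one of length $p_2-1$ in the first $p_2$ rows. If $\lambda_n=0$, it follows that $p_1<p_2\le n$ throughout. Each counter then sees at least $k-(n-1)=c$ zeros, which proves the claim.

The $n$-th row of a tableau has its entries in $\{n,\dots,k\}$, a set with $c$ elements. Deleting this row, and writing $s_\lambda$ for the Schur polynomial, we get
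$$
R:=\zeta\sum_{\lambda_{n+1}=0,\ \lambda_n<2T}s_\lambda(\tau,\dots,\tau^k)\,[\bar\lambda,0,0]\le\binom{2T+c-1}c\Pr(\lambda_n=0).
$$
Using $c!\ge e(c/e)^c$ and $c\cdot0.82^c<2$, we deduce
\begin{equation}\label{step2}
TR\le\frac{\pi c}{29}\,\frac{(3T\sigma)^c}{(c!)^2}\le\frac{\pi c}{29e^2}\Bigl(\frac{e^2}{10}\Bigr)^c<\frac{\pi e^{-c/10}}{100}.
\end{equation}
Counting the fillings of the last rows of a tableau gives $[\lambda,0]\le(\lambda_n+1)[\bar\lambda,0,0]$. It also gives $[\bar\lambda,j-1,\lambda_n+1]\le T[\bar\lambda,0,0]$, and the left side vanishes unless $\lambda_n<j$. Hence, for $1\le j\le T$,
\begin{equation}\label{hone}
\Pr(\lambda_{n+1}=0,\ \lambda_n<2T)\le2TR,\qquad\zeta\sum_m\tau^mh^1(V_m(-j))\le TR.
\end{equation}

\emph{Step 3: the weight.} Let $\beta=-\log\tau$. From $o_l\ge l\beta$ we get $k\beta\le2\sigma/k\le1/20$. So $o_l\le1.03\,l\beta$, and $1/\beta\le31\,nk(k+1)/c^2$. Therefore
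$$
\mathbb E\,\mathbf m=(n+1)\sum_l\frac l{o_l}\le\frac{(n+1)k}\beta\le31\cdot\frac32\cdot\frac52\,w<\frac{233}2\,w,
$$
and $\Pr(\mathbf m\le m_0)\ge1/2$. The events $\mathbf m\le m_0$ and $\lambda_{n+1}=0$ are both decreasing in the independent entries. By Harris's inequality \cite{Har60} they are positively correlated. By (\ref{step1})--(\ref{hone}), the event
$$
\Omega=\{\lambda_{n+1}=0,\ \lambda_n\ge2T,\ \mathbf m\le m_0\}
$$
thus has probability at least $\pi/2-\pi/50$.

On $\Omega$ we have $(1-j/\xi_i)(1+2T/\xi_i)\ge1$. Formula (\ref{weyl}) and the Cauchy--Schwarz inequality give
$$
\zeta\sum_{m\le m_0}\tau^mh^0(V_m(-j))\ge\mathbb E\Bigl[\mathbf 1_\Omega\prod_i(1-j/\xi_i)\Bigr]\ge\frac{\Pr(\Omega)^2}{H(2T)}\ge\frac{\pi e^{-c/10}}5.
$$
Together with (\ref{step2}) and (\ref{hone}), this gives (\ref{goal}). Theorem \ref{existence} is proved.

\section{Proof of Theorem \ref{vanishing}}

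We may assume that $10^{-7}w\ge1$, so that $n\ge26$. Since $\mathcal J_{k,m}=\mathcal J_{m,m}$ for $k\ge m$, only finitely many pairs $(k,m)$ matter, and we may treat them one at a time. We prove vanishing successively for bilinear systems, for triangular systems, for jet equations with independent coefficients, and finally for hypersurfaces.

If $\Psi$ is a list of linear forms in variables $y$, with coefficients in $S_\delta$, we denote by $L_e(\Psi)$ the part of degree $e$ in $y$ of its Koszul complex.

\subsection{Bilinear systems}
We start with a lemma on curves. Its proof uses a covering trick of Faltings and W\"ustholz \cite{FW94}.

\begin{lemma}\label{curve}
Let $E$ be a vector bundle on a smooth complex projective curve, $A\subset E$ a subbundle, and $\lambda\ge1$ an integer. Suppose that all subsheaves of $A$ have degree $\le0$, and that all subsheaves of $E$ have degree $\le\lambda$. Then every invertible subsheaf $\mathcal L$ of $S^{\mu-j}A\cdot S^jE\subset S^\mu E$ has degree $\le2\lambda j$.
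\end{lemma}

\begin{proof}
Let $M\ge1$ be an integer bounding the degrees of the subsheaves of $E/A$. Take a cyclic cover $\rho$ of degree $M$, totally ramified over a set $D$ of $2\lambda M$ points. Let $D'$ be the reduced preimage of $D$, and put $E^\flat=\rho^*A+\rho^*E(-D')$.

We claim that $E^\flat$ has no subsheaf of positive degree. Otherwise its maximal destabilizing subsheaf has positive degree. Being Galois invariant, it equals $\rho^*E'\cap E^\flat$ for a subbundle $E'\subset E$, and $\deg E'>0$. The image of $E'\to E/A$ then has positive degree, so this map vanishes at no more than $M$ points. Above every other point of $D$, the sheaf $\rho^*E'$ is not contained in $E^\flat$. Thus $\deg(\rho^*E'\cap E^\flat)\le M\lambda-(2\lambda M-M)\le0$, a contradiction.

So the dual of $E^\flat$ is nef, and so is the dual of $S^\mu E^\flat$ \cite[Ch.~6]{Laz04}. The inclusion $\rho^*\mathcal L(-jD')\subset S^\mu E^\flat$ now gives $M\deg\mathcal L\le2\lambda Mj$.
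\end{proof}

The next proof uses the positivity of the tangent bundle of a universal family, as in the work of Voisin \cite{Voi96} and Siu \cite{Siu15}. It also differentiates with respect to parameters, as in \cite{EKL95}.

\begin{proposition}\label{block}
Let $q\ge1$ and $r\ge2q$. Let $b\colon U\times\CC^{r+1}\to\CC^q$ be a bilinear map of finite-dimensional spaces such that $b(\cdot,y)$ is surjective for all $y\ne0$. Let $G(z)$ be a general $U$-valued form of degree $\delta$ on $\PP^q$, and let $\Psi=b(G(z),y)$. Then $L_e(\Psi)$ is a resolution of a vector bundle, and
$$
\HH^0(\PP^q,L_e(\Psi)(-a))=0\qquad\text{if } a>e\Bigl(\frac{2\delta}{rq}+2r\Bigr).
$$
\end{proposition}

\begin{proof}
For each nonzero linear form $\phi$ on $\CC^q$, the pairing $\phi\circ b$ has rank $r+1$. So the $u\in U$ for which $b(u,\cdot)$ is not surjective form a cone of codimension at least $r+2-q>q$, which a general $G$ avoids. Hence $Z_G=\{\Psi=0\}\subset\PP^q\times\PP^r$ is a projective bundle over $\PP^q$, of total dimension $r$. The complex is a resolution, and the group in question is $H^0(Z_G,\OO(-a,e))$.

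Suppose this group is nonzero for general $G$; then $e>0$. Over some dense open set $\mathcal U\subset S_\delta\otimes U$, the universal family $\mathcal Z\to\mathcal U$ carries a nonzero section $P$ of $\OO(-a,e)$. Partition $\mathcal Z$ into finitely many smooth irreducible strata on which the multiplicity of $P$ is constant. Choose $G$ so that every stratum meeting $Z_G$ dominates $\mathcal U$, and hence has codimension at most $r$.

Let $H_1,H_2$ be the two hyperplane classes and $\theta=2/(rq)$. We claim that $H_2-\theta\delta H_1$ is nef on $Z_G$. Let $C$ be the normalization of a curve in $Z_G$, and let $h_i=H_i\cdot C$. If $qh_2>\delta h_1$ there is nothing to prove. So assume $qh_2\le\delta h_1$; in particular $h_1>0$.

The variety $\mathcal Z$ is open in the total space of the bundle
$$
M=\ker\bigl(S_\delta\otimes U\otimes\OO\to\OO(\delta,1)^{q}\bigr)
$$
on $\PP^q\times\PP^r$. So $T_{\mathcal Z}$ is filtered by the pull-backs of $M_1\otimes U$, $M_2(\delta,0)$ and $T_{\PP^q\times\PP^r}$. Here $M_1=\ker(S_\delta\otimes\OO\to\OO(\delta,0))$ and $M_2=\ker(U\otimes\OO\to\OO(0,1)^q)$. The bundles $M_1(1,0)$ and $M_2(0,q)\simeq\bigwedge^{\operatorname{rk}M_2-1}M_2^*$ are globally generated. It follows that $T_{\mathcal Z}(1,0)|_C$ is nef. Thus a subsheaf of $\Omega_{\mathcal Z}|_C$ of rank at most $r$ has degree at most $\lambda:=rh_1$.

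Let $\mu$ be the multiplicity of $P$ at a general point of $C$. The leading form of $P$ is a nonzero map $\OO(a,-e)|_C\to S^\mu\Omega_{\mathcal Z}|_C$. It takes values in $S^\mu E$, where $E\subset\Omega_{\mathcal Z}|_C$ is the subbundle that is generically conormal to the stratum through the generic point of $C$. The rank of $E$ is at most $r$.

Next, view $P$ as a section of a vector bundle on $\mathcal B=\mathcal U\times\PP^q$. Let $\mu_0$ be its order of vanishing at the image of a general point of $C$. Its Taylor coefficients are polynomials of degree at most $e$ on the fibre of $\mathcal Z\to\mathcal B$, so $j:=\mu-\mu_0$ lies in $[0,e]$. The leading form lies in $S^{\mu_0}\Omega_{\mathcal B}\cdot S^j\Omega_{\mathcal Z}$. Using a basis adapted to both subbundles, we see that it lies in $S^{\mu-j}A\cdot S^jE$, where $A=E\cap\Omega_{\mathcal B}|_C$. Since $T_{\mathcal B}$ is globally generated, Lemma \ref{curve} applies. It gives $ah_1-eh_2\le2reh_1$, hence $h_2\ge\theta\delta h_1$. This proves the claim.

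On the other hand,
$$
(H_2-\theta\delta H_1)^r\cdot(H_2+\delta H_1)^q=\delta^q\sum_i\binom ri\binom qi(-\theta)^i.
$$
The first two terms of the sum are $1$ and $-2$. The third is less than $1$, and from there on the terms alternate and decrease in absolute value. So the sum is negative, which contradicts nefness.
\end{proof}

\subsection{Triangular systems}
From now on $S=\CC[z_0,\dots,z_{n+1}]$. Given $1\le\kappa<n$, take forms $g_0,\dots,g_\kappa$ and $g_{i,\alpha}$ in $S_\delta$. Let $A$ be the Koszul complex of $g_0,\dots,g_\kappa$. In new variables $Y_{i,j}$, with $1\le i\le n$ and $0\le j<k-\kappa$, put
\begin{equation}\label{triangular}
\Psi_l=\sum_{i=1}^n\ \sum_{\alpha+j=l}g_{i,\alpha}Y_{i,j},\qquad0\le l<k-\kappa.
\end{equation}

\begin{proposition}\label{tame}
There exist $1\le\kappa<n$ and arbitrarily large $\delta$ such that, for general forms, $A\otimes L_e(\Psi)$ is tame for all $0\le e\le10^{-7}w/(\kappa+1)$.
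\end{proposition}

Only finitely many open conditions are involved, so each may be checked on a special choice of forms. We may also rescale the forms, variables and equations by powers of a parameter $\varepsilon$ and let $\varepsilon\to0$. We use quadratic exponents, as in Strassen's degenerations of tensors \cite{Str87}. In the limit, $\Psi$ will split into blocks $\Psi^{(b)}$ with disjoint variables and independent coefficients. Then $L_e$ becomes a sum of complexes $\bigotimes_bL_{e_b}(\Psi^{(b)})$ with $\sum e_b\le e$, and we treat each summand separately.

\begin{proof}[Proof when $c>n/200$]
Here $w\le201^2n^3$. Put $\kappa=\lfloor n/3\rfloor$, $r=\lfloor n/2\rfloor$ and $\iota_0=\lfloor n/4\rfloor$. Then $e\le n^2/50\le(r-1)(\iota_0-1)$. Let $\delta>k$ be a multiple of $r-1$.

Put $\chi(i)=0$ for $i\le r$ and $\chi(i)=1$ for $r<i\le2r$, and take $g_{i,\alpha}=0$ for $i>2r$. For $l=\alpha+j$ and $\chi=\chi(i)$ we have
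$$
(\alpha-j-\chi)^2=(2\alpha^2-2\chi\alpha+\chi)+(2j^2+2\chi j)-l^2.
$$
So a rescaling multiplies each term of (\ref{triangular}) by $\varepsilon^{(\alpha-j-\chi)^2}$. In the limit,
$$
\Psi_{2j+\chi}=\sum_{\chi(i)=\chi}g_{i,j+\chi}Y_{i,j},
$$
and each equation is a block with $r$ variables. We must therefore study a tensor product $C_1\otimes\dots\otimes C_{k+1}$ of complexes of the form $S(-\delta)^{\oplus}\to S^{\oplus}$. Of these, $\kappa+1$ come from $A$, and the others are the $L_{e_b}(\Psi^{(b)})$.

Let $K^{(B)}=C_1\otimes\dots\otimes C_B$, and fix $v\le0$. We show by induction on $B$ that
\begin{equation}\label{descent}
H_\mm^{\iota+1}(K^{(B)})_{v-\iota\delta}=0\qquad\text{for }0\le\iota\le\iota_0.
\end{equation}
This is clear for $K^{(0)}=S$. The complex $K^{(B)}$ is the cone of a map from copies of $K^{(B-1)}(-\delta)$ to copies of $K^{(B-1)}$. So for $\iota<\iota_0$, the assertion follows from the cases $\iota$ and $\iota+1$ for $K^{(B-1)}$.

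For $\iota=\iota_0$ we use Lemma \ref{diagonal}. By the bounds on $e$ and $\delta$, we can write $\iota_0\delta-v=\sum_{b\le B}a_b$ with integers $a_b\ge1$, such that $a_b>e_b\delta/(r-1)$ for the factors not coming from $A$. Suppose that $\HH^{j_b}(\Lambda_b,C_b(-a_b-\epsilon_b))\ne0$ for all $b$, where the dimensions $s_b=\dim\Lambda_b$ add up to $n+1$. Each $C_b|_{\Lambda_b}$ is an injective map of sheaves and the twists are negative, so $j_b\ge\max(0,s_b-1)$.

On a line, the cokernel of a general map $\OO(-\delta)\to\OO^r$ is $\OO(\delta/(r-1))^{r-1}$. So a factor not coming from $A$ has $j_b\ge1$ when $s_b=1$, and thus $j_b\ge s_b/2$ in all cases. The factors from $A$ have $j_b\ge(s_b-1)/2$. Hence $\sum j_b\ge(n-\kappa)/2>\iota_0$, and Lemma \ref{diagonal} gives (\ref{descent}). The case $\iota=0$, $B=k+1$ is the required tameness.
\end{proof}

\begin{proof}[Proof when $c\le n/200$]
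Put
$$
\nu=\lfloor n/(2c)\rfloor,\qquad\kappa+1=c(\nu+1),\qquad s=n+1-c\nu.
$$
Then $k-\kappa=s-1\ge n/2$ and $e\le10^{-6}n^4/c^2$. Take any $\delta\ge2n^5$.

Split the coordinates $z$ into $c$ groups of $\nu$ variables and one group $z''$ of $s+1$ variables. Let the $g_{i,\alpha}$ be general forms in $z''$. For $g_0,\dots,g_\kappa$ take, in each of the first $c$ groups, the $\delta$-th powers of the variables and of their sum.

Following Stanley \cite{Sta80}, apply the hard Lefschetz theorem to $(\PP^{\delta-1})^\nu$. It shows that multiplication by $(z_1+\dots+z_\nu)^\delta$ on $\CC[z_1,\dots,z_\nu]/(z_i^\delta)$ is injective from degree $u-\delta$ to degree $u$ whenever $u\le\nu\delta/2$. Let $A'$ be the Koszul complex of $g_0,\dots,g_\kappa$ over the ring of the first $c\nu$ variables. It follows that $H^{-\iota}(A')$ is finite-dimensional, vanishes unless $0\le\iota\le c$, and lives in degrees $\ge\iota\nu\delta/2$. By K\"unneth's formula,
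$$
H^1_\mm(A\otimes L_e)=\bigoplus_{\iota=0}^cH^{-\iota}(A')\otimes_\CC H^{\iota+1}_{(z'')}(L_e),
$$
where on the right $L_e$ is taken over $\CC[z'']$. The term $\iota=0$ vanishes because $L_e$ has length at most $s-1$. It remains to prove that
\begin{equation}\label{higher}
\HH^\iota(\PP^s,L_e(\Psi)(-a))=0\qquad\text{for }1\le\iota\le c\text{ and }a\ge\iota\nu\delta/2.
\end{equation}

Fix $\iota$ and $a$. Put $q=\lfloor(s-1)/(8\iota+1)\rfloor\ge n/(20\iota)$, $n_1=c\nu-2$ and $r=n_1q-1\ge nq/3$. For $1\le b\le2\iota$ consider the intervals of integers
$$
I_b=[4bq,4bq+q),\qquad J_b=[2bq,2bq+q),\qquad D_b=(2bq-q,2bq+q).
$$
Note that $J_{b'}+D_{b''}$ meets $I_b$ only if $b'+b''=2b$. We specialize and rescale as follows.
\begin{itemize}
\item For $l\in I_b$, multiply $\Psi_l$ by $\varepsilon^{-2b^2}$.
\item For $i\le n_1$, multiply $g_{i,\alpha}$ for $\alpha\in D_b$, and $Y_{i,j}$ for $j\in J_b$, by $\varepsilon^{b^2}$. Set the other $g_{i,\alpha}$ to zero, and multiply the other $Y_{i,j}$ by a high power of $\varepsilon$.
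\item For $i>n_1$, set $g_{i,\alpha}=0$ for $\alpha>0$, and multiply $Y_{i,j}$ by a high power of $\varepsilon$ when $j\in\bigcup I_b$.
\end{itemize}
If $b'+b''=2b$, then $b'^2+b''^2-2b^2=(b'-b'')^2/2$. So the limit exists and consists of the blocks
$$
\Psi^{(b)}=\Bigl(\sum_{i\le n_1}\sum_{j\in J_b}g_{i,l-j}Y_{i,j}\Bigr)_{l\in I_b},\qquad
\Psi^{(0)}=\Bigl(\sum_{i>n_1}g_{i,0}Y_{i,l}\Bigr)_{l\notin\bigcup I_b}.
$$
The $n-n_1=s+1$ forms in $\Psi^{(0)}$ have no common zero, so $L_{e_0}(\Psi^{(0)})$ resolves a vector bundle. For $b\ge1$, the bilinear map defining $\Psi^{(b)}$ satisfies the hypothesis of Proposition \ref{block}. Indeed, for fixed $Y\ne0$, its transpose is multiplication of polynomials in one variable by a nonzero vector of polynomials.

We have $3e/(rq)\le\iota n/(100c)$ and $a\ge\iota n\delta/(5c)$. So we can write $a=a_0+\dots+a_{2\iota}$ with integers $a_0\ge1$ and $a_b>3e_b\delta/(rq)$ for $b\ge1$. Suppose that
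$$
\HH^{j_b}\bigl(\Lambda_b,L_{e_b}(\Psi^{(b)})(-a_b-\epsilon_b)\bigr)\ne0\quad\text{for all }b,
$$
where $\sum j_b=\iota$ and the dimensions $s_b=\dim\Lambda_b$ add up to $s$. Let $q_b$ be the number of equations in $\Psi^{(b)}$. As the twists are negative, $j_b+q_b-s_b\ge0$. Also $j_b\ge0$, because for $s_b\le q_b$ the complex is a resolution on $\Lambda_b$. Since $\sum q_b=s-1$,
$$
\sum_b\bigl(j_b+(j_b+q_b-s_b)\bigr)=2\iota-1.
$$
Hence one of the $2\iota$ blocks with $b\ge1$ has $j_b=0$ and $s_b=q$. As $\delta\ge2r^2q$, this contradicts Proposition \ref{block}. Lemma \ref{diagonal} now gives (\ref{higher}).
\end{proof}

\subsection{Jet equations with independent coefficients}
The following lemma, valid over any algebraically closed field, will be used twice to remove denominators.

\begin{lemma}\label{interp}
Let $W'$ be a subspace of codimension at most $n$ in a finite-dimensional space $W$, and let $W^\circ\subset W'$ be a nonempty open cone. The $G\in S_\delta\otimes W$ which take no value in $W^\circ$ form a set of codimension at least $\delta$.
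\end{lemma}

\begin{proof}
Write $W=W'\oplus W''$ and $G=G'+G''$. Fix $G''$. It has infinitely many zeros in $\PP^{n+1}$; choose $\delta$ of them. The values of $G'$ at these points are independent, and each must lie in $W'\setminus W^\circ$.
\end{proof}

Let $W$ be the space of polynomials of degree at most $k$ in $y_0,\dots,y_n$. For $G\in S_\delta\otimes W$, let $K_m(G)$ be the part of weight $m$ of the Koszul complex over $S\otimes\mathcal P$ of
$$
\Phi_l=[t^l]\,G(z,y(t)),\qquad0\le l\le k.
$$

\begin{proposition}\label{model}
For arbitrarily large $\delta$ and general $G$, the complex $K_m(G)$ is tame for all $0\le m\le10^{-7}w$.
\end{proposition}

\begin{proof}
Take $\kappa$ and $\delta$ as in Proposition \ref{tame}. Let $W_1\subset W$ consist of the polynomials $p_0(y_0)+\sum_{i\ge1}p_i(y_0)y_i$. It suffices to treat a general $G\in S_\delta\otimes W_1$. The $n+2$ coefficients of $1,y_0,\dots,y_n$ in $G$ have no common zero. So $Z=\{\Phi=0\}\subset\PP^{n+1}\times\operatorname{Spec}\mathcal P$ is a bundle of affine spaces over the smooth hypersurface $\{\Phi_0=0\}$. An element $P\in\HH^0(K_m(G)(v))$ is a section of $\OO_Z(v)$ of weight $m$. We must show that $P=0$ if $-n-2\le v<0$, and that $P\in\mathcal P_m$ if $v=0$.

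Put $Y_{i,j}=y_{i,j+\kappa+1}$ for $i\ge1$ and $j\ge0$, and denote the remaining variables by $\eta$. Then $P$ has degree at most $e=\lfloor m/(\kappa+1)\rfloor$ in $Y$. For fixed $\eta$, the equations $\Phi_0,\dots,\Phi_\kappa$ are forms $g_0,\dots,g_\kappa$ in $z$. The other equations are affine in $Y$. Their linear part is (\ref{triangular}), with $g_{i,\alpha}=[t^\alpha]p_i(z,y_0(t))$.

If $y_{0,1}\ne0$, the linear map sending $G$ to all these forms is surjective. So the forms are general for general $(G,\eta)$. The fibre $Z_\eta$ is then an affine bundle over $\{g_0=\dots=g_\kappa=0\}$. Its functions of degree at most $e$ form a filtered sheaf whose graded pieces are resolved by the complexes $A\otimes L_{e'}(\Psi)$, $e'\le e$. These complexes are tame. Hence $P=0$ if $v<0$. If $v=0$, the same argument over the field $\CC(\eta)$ shows that
$$
P=P_0(\eta,Y)/\Delta(\eta),
$$
where $P_0$ and $\Delta$ are coprime polynomials and $\deg_YP_0\le e$.

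Suppose that $\Delta$ is not constant. Choose a zero $\eta$ of $\Delta$ such that $\bar P=P_0(\eta,\cdot)\ne0$ and $(y_{0,1},y_{0,2})\ne0$. Then $\bar P$ vanishes on $Z_\eta$. We show that for general $G$ no pair $(\eta,\bar P)$ has these properties.

Fix such a pair. Let $W'\subset W_1$ be defined by $g(y(t))\equiv0\bmod t^{\kappa+1}$; it has codimension at most $n$. Let $W^\circ$ be the set of $g\in W'$ such that $(p_i(0))_{i\ge1}\ne0$ and $\bar P$ does not vanish identically on the affine space $\{Y:g(y(t))\equiv0\bmod t^{k+1}\}$. This is an open cone.

To see that it is nonempty, pick $Y$ with $\bar P(Y)\ne0$. The ring $\CC[[t]]$ has rank at most $2$ over $\CC[[y_0(t)]]$. So there is a relation $\sum_{i=1}^3p_i(y_0(t))y_i(t)=0$ with some $p_i(0)\ne0$, and its truncation lies in $W^\circ$.

By Lemma \ref{interp}, the $G$ for which $\bar P$ vanishes on $Z_\eta$ have codimension at least $\delta$. The pairs $(\eta,\bar P)$ form a family whose dimension does not depend on $\delta$. So for $\delta$ large a general $G$ admits no such pair, and $\Delta$ is constant.
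\end{proof}

\subsection{End of the proof}
Fix $1\le m\le10^{-7}w$, and a large $\delta$ as in Proposition \ref{model}. Tameness is an open condition over $\mathbb Z$. So the proposition also holds over $\Bbbk=\overline{\mathbb F}_p$ for some prime $p>k$, and we now work over $\Bbbk$. Every large degree can be written as
$$
d=\delta ph+D,\qquad k\le D<k+\delta p.
$$
By semicontinuity over $\mathbb Z$, it suffices to find, for fixed $D$ and every large $h$, one smooth hypersurface over $\Bbbk$ of degree $d$ with $H^0(\mathcal J_{k,m})=0$.

Let $R=\Bbbk[x_0,\dots,x_{n+1}]$. Let $\widehat{\mathcal P}$ be defined like $\mathcal P$, but with $0\le i\le n+1$. Take a general $G(z,x)\in S_\delta\otimes R_D$. Our hypersurface $X$ will have the equation
$$
F(x)=G(\psi(x),x),\qquad\psi=(H_0^p,\dots,H_{n+1}^p),\quad H_i\in R_h.
$$

\emph{Step 1: a denominator independent of $h$.} Let $C$ be the part of weight $m$ of the Koszul complex of the elements $[t^l]G(z,x+y(t))\in S\otimes R\otimes\widehat{\mathcal P}$, $0\le l\le k$. It is a complex of finite free $S\otimes R$-modules. It is graded by the degree in $z$, and also by the total degree in $(x,y)$. Let $C_{[v]}$ be the part of $z$-degree $v$ of $C\otimes_SH_\mm^{n+2}(S)$. This is a complex of finite graded free $R$-modules.

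At $x=(0,\dots,0,1)$, setting the variables $y_{n+1,j}$ to zero turns the Koszul complex into that of Proposition \ref{model}. We can restore these variables one at a time. The exact sequence for multiplication by $y_{n+1,j}$, with induction on the weight, shows that tameness in all weights up to $m$ is preserved.

So for $-n-2\le v\le0$, the complex $C_{[v]}$ is exact in degree $-n-1$ at this point, and hence over the fraction field of $R$. Clearing denominators, we find a form $0\ne\beta\in R$ and $R$-linear maps $\varsigma$ such that
\begin{equation}\label{homotopy}
\beta\cdot\mathrm{id}=\partial\varsigma+\varsigma\partial\quad\text{on }C_{[v]}^{-n-1},\qquad-n-2\le v\le0.
\end{equation}

\emph{Step 2: the choice of $\psi$.} Let $x\ne0$ and $0\ne\bar P\in\widehat{\mathcal P}_m$. Consider the $g\in R_D$ such that the cone $\{g=0\}$ passes through $x$, is smooth there, and has a $k$-jet at $x$ on which $\bar P\ne0$. They form an open cone in the hyperplane $g(x)=0$. It is nonempty, because an immersed $k$-jet in $\PP^{n+1}$ lies on the graph of a polynomial of degree at most $k$. The pairs $(x,\bar P)$ form a family whose dimension depends only on $n,k,m$, and we may assume that $\delta$ exceeds it. By Lemma \ref{interp}, for every pair some $G(z,\cdot)$ lies in this open cone.

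We can therefore choose finitely many pairs $(z^{(s)},x^{(s)})$ with the following properties.
\begin{itemize}
\item The $x^{(s)}$ are pairwise non-proportional, and $x^{(s)}$ is a smooth point of $\{G(z^{(s)},\cdot)=0\}$.
\item Let $\beta_1$ be an irreducible factor of $\beta$, and let $P_1\in R\otimes\widehat{\mathcal P}_m$ have degree at most $(n+3)\deg\beta$. If $P_1$ vanishes on the jets of $\{G(z^{(s)},\cdot)=0\}$ at $x^{(s)}$ whenever $\beta_1(x^{(s)})=0$, then $\beta_1$ divides $P_1$.
\end{itemize}
Indeed, the $P_1$ form a finite-dimensional space. As long as one of them violates the second property, a further pair cuts down the subspace defined by the vanishing conditions.

For $h$ large, take $H$ general subject to $\psi(x^{(s)})=z^{(s)}$. At any other point of $\PP^{n+1}$, the value of $H$ is unconstrained. The pairs $(z,[x])$ such that $z=0$ or $G(z,\cdot)$ is singular at $x$ have codimension at least $n+2$. By a dimension count, the graph of $\psi$ avoids them. So $\psi$ is a regular sequence and, since $d\psi=0$, the hypersurface $X$ is smooth.

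As $p>k$, we have $\psi(x+y(t))\equiv\psi(x)\bmod t^{k+1}$. Hence the jets at $x$ of the cone $\widehat X$ over $X$ are those of $\{G(\psi(x),\cdot)=0\}$. Substituting $z=\psi(x)$ in $C$ gives a complex $C_F$ of free $R$-modules. Away from the origin, it resolves the bundle of jet differentials of weight $m$ on $\widehat X$.

\medskip
\emph{Step 3: $\beta^{n+3}$ kills $H^1_{(x)}(C_F)_0$.} The ring $R$ is free over $S$ via $\psi$, and $H^{n+2}_{(x)}(R)=H_\mm^{n+2}(S)\otimes_SR$. Filter $H_\mm^{n+2}(S)$ by the submodules of elements of degree at least a given integer. Taking the shifts in $C$ into account, this filters $C_F\otimes H_{(x)}^{n+2}(R)$ by subcomplexes of $R$-modules, with graded pieces
$$
C_{[v]}\otimes_RR/(\psi).
$$
The generators of $C_{[v]}$ have degrees between $0$ and $m+(k+1)D$. So for $h$ large, the $v$-th piece lives in total degrees belonging to $[vph,(v+n+3)ph)$. In total degrees from $0$ to $(n+3)\deg\beta<ph$, only the $n+3$ pieces with $-n-2\le v\le0$ occur. By (\ref{homotopy}), $\beta$ kills $H^{-n-1}$ of each of them. The assertion follows.

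\medskip
\emph{Step 4: conclusion.} Let $P\in H^0(X,\mathcal J_{k,m}T_X^*)$, and pull it back to a jet differential of degree $0$ on $\widehat X\setminus\{0\}$. By Step 3, $\beta^{n+3}P$ is the restriction of a homogeneous polynomial $P_1\in R\otimes\widehat{\mathcal P}_m$ of degree $(n+3)\deg\beta$.

If $\beta_1$ is an irreducible factor of $\beta$, then $P_1$ vanishes on the jets of $\widehat X$ based at zeros of $\beta_1$. By Step 2, $\beta_1$ divides $P_1$. We can cancel this factor, because $X$ is irreducible of degree greater than $\deg\beta$. Repeating the argument, we find that $P$ is a polynomial in $(x,y)$ of degree $0$. Its weight is $m>0$, so $P=0$. Theorem \ref{vanishing} is proved.

\section{The logarithmic case and proof of Corollary \ref{log}}

As in \cite{Div09}, let $\rho\colon X\to\PP^n$ be the cyclic cover of degree $d$ branched along $D$. It is a smooth hypersurface of degree $d$ in $\PP^{n+1}$. If $D'$ is the reduced ramification divisor, the map $(X,D')\to(\PP^n,D)$ is logarithmically \'etale. Hence
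$$
E_{k,m}T_X^*\subset E_{k,m}T^*_X\langle D'\rangle=\rho^*E_{k,m}T^*_{\PP^n}\langle D\rangle.
$$
Since $\rho_*\OO_X=\bigoplus_{i=0}^{d-1}\OO(-i)$, Theorem \ref{existence} gives a nonzero section of $E_{k,m}T_{\PP^n}^*\langle D\rangle\otimes\OO(-\ell-i)$ for some $i\ge0$. Multiplying it by a nonzero form of degree $i$ proves the corollary.

\end{document}
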